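\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\hh}{\mathsf h}
\newcommand{\vv}{\mathsf v}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Turing degrees of limit sets of\\ two-dimensional cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limit set of a cellular automaton is the set of configurations with an
infinite past. Borello, Cervelle and Vanier showed that, in dimension one, the
sets of Turing degrees of limit sets are those of the effectively closed sets
with a computable point. We prove this characterization in dimension two. In both
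dimensions we obtain it over every fixed alphabet with at least two letters, and
for truth-table degrees. The usual spreading state cannot be used in the plane,
where it forces a whole cone of degrees. We replace it by a non-nilpotent
two-dimensional automaton whose limit set consists of Presburger-definable
configurations, and is therefore countable.
\end{abstract}

\section{Introduction}

A cellular automaton (CA) updates all the cells of $\ZZ^d$ at once by the same
local rule. Its limit set $\Omega(\ca A)$ collects the configurations that can
still be seen after arbitrarily many steps. Culik, Pachl and Yu~\cite{CPY} showed
that it is a singleton exactly when the CA is nilpotent. Kari~\cite{Kari} proved
that all non-trivial properties of limit sets are undecidable. Guillon and
Richard~\cite{GR} showed that, surjectivity aside, this remains true over the
binary alphabet.

These results concern the limit set as a whole. The complexity of its individual
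configurations is described by its set of Turing degrees. There are two evident
restrictions: a limit set is effectively closed, and it contains a uniform, hence
computable, configuration. Jeandel and Vanier~\cite{JV} realized the degrees of
any effectively closed set with a computable point by a two-dimensional subshift
of finite type. Building on their work, Borello, Cervelle and Vanier~\cite{BCV}
constructed, for each effectively closed set $S$, a one-dimensional CA with
$\deg_T\Omega(\ca A)=\deg_TS\cup\{\mathbf 0\}$. Its alphabet depends on $S$. To
our knowledge this is the strongest result so far.

The usual ways of adding a dimension destroy this property. If the rows evolve
independently, every degree appears. If a spreading state forces the rows to
agree, the front of that state can be any staircase, and staircases encode
arbitrary sequences. Indeed, a countable $S$ with a non-computable point requires
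a non-nilpotent planar CA with a countable limit set, and we know of no earlier
example of one. We show that the characterization holds in the plane all the
same.

\begin{maintheorem}\label{main}
Let $d\in\{1,2\}$ and let $Q$ be a finite alphabet with at least two letters.
For every effectively closed set $S$ there is a cellular automaton $\ca A$ on
$Q^{\ZZ^d}$ such that
\[
  \deg_{tt}\Omega(\ca A)=\deg_{tt}S\cup\{\mathbf 0\},
\]
and hence $\deg_T\Omega(\ca A)=\deg_TS\cup\{\mathbf 0\}$. Moreover, there is a
computable injection of $S$ into $\Omega(\ca A)$.
\end{maintheorem}

For these $d$ and every $Q$, the two evident restrictions are thus the only ones.
We do not settle the case $d\geq3$, but we reduce it to the existence of one
automaton that does not depend on $S$.

The proof does not use the theorem of~\cite{BCV}, but it borrows several ideas.
Storing a point of $S$ sparsely, and having it checked in the infinite past, comes
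from~\cite{JV,BCV}. Segments produced by infinitely many halvings appear in
Kari's use of the firing squad~\cite{Kari}. Segments that compute between walls
and merge are used in~\cite{BDS,HS} for random inputs and in~\cite{Bac} for
periodic ones. Arrows pointing at a head are a standard device, see~\cite{KO},
and our change of alphabet follows~\cite{GR}. The main new part is an automaton
that makes its own fronts ultimately periodic.

Section~\ref{prelim} fixes the terminology. Section~\ref{req} explains the
obstacle in the plane and what is needed to avoid it. Section~\ref{constr}
contains the construction and proves Theorem~\ref{main}. Section~\ref{CB} draws
consequences for countable limit sets.

\section{Preliminary definitions}\label{prelim}

Distances in $\ZZ^d$ are taken in the sup norm. A \emph{cellular automaton} of
radius $r$ is a map $\ca A:Q^{\ZZ^d}\to Q^{\ZZ^d}$ that computes the new state of
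each cell $c$, by one fixed rule, from the states on $c+[-r,r]^d$. Its
\emph{limit set} is $\Omega(\ca A)=\bigcap_k\ca A^k(Q^{\ZZ^d})$. A \emph{history}
is a sequence $(x_t)_{t\leq0}$ with $x_{t+1}=\ca A(x_t)$. By compactness,
$\Omega(\ca A)$ is the set of last terms of histories. ``At early times'' means
for all sufficiently negative $t$.

A set $S\subseteq\{0,1\}^\NN$ is \emph{effectively closed} if some Turing machine
halts on exactly the oracles outside $S$. Limit sets are effectively closed in
every dimension, since one can enumerate the patterns that have no preimage under
some power of $\ca A$. We write $x\leq_Ty$ if a machine computes $x$ with oracle
$y$, and $x\leq_{tt}y$ if the machine can be chosen total on every oracle. The
corresponding equivalence classes are the \emph{Turing} and \emph{truth-table
degrees}, and $\mathbf 0$ is the class of computable sequences. The sets of
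degrees of the points of $X$ are written $\deg_TX$ and $\deg_{tt}X$.

Call a subset of $\ZZ^d$ \emph{tame} if it is first-order definable in Presburger
arithmetic $(\ZZ,+,<)$. Tame sets are computable and are closed under Boolean
operations and projections. The tame subsets of $\ZZ$ are those that are
ultimately periodic in both directions. A configuration is tame if each state
occupies a tame set. Every CA preserves this property.

We order $\ZZ^d$ coordinatewise and write $e_1,\dots,e_d$ for its basis. A set
$P$ is a \emph{lower set} if $q\leq p\in P$ implies $q\in P$. An \emph{edge} of a
lower set $P\subseteq\ZZ^2$ is a pair $(p,c)$ with $p\in P$, $c\notin P$ and
$c-p\in\{e_1,e_2\}$, drawn as the common side of the two cells. Unless $P$ is
$\emptyset$ or $\ZZ^2$, its edges form a bi-infinite path of east steps $\hh$ and
south steps $\vv$, the \emph{staircase} $\partial P$. A corner $\hh\vv$ is a
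\emph{peak} and a corner $\vv\hh$ is a \emph{valley}. Turning a valley into a peak
adds one cell to $P$ and displaces no other vertex. A \emph{tail} is a one-way
infinite subpath.

\section{Requirements of the construction}\label{req}

In~\cite{BCV}, errors are removed by a spreading state. This cannot work in
higher dimension.

\begin{proposition}\label{cone}
Let $\ca A$ be a non-nilpotent CA of dimension $d\geq2$ and radius $r\geq1$, whose
rule returns $\bot$ whenever it sees the state $\bot$. Then
$\deg_T\Omega(\ca A)$ contains all the degrees above some degree.
\end{proposition}

\begin{proof}
Some history has $x_0(0)\neq\bot$, and then $x_{-k}$ has no $\bot$ on
$[-rk,rk]^d$. By compactness there is a history $(z_t)$ without $\bot$. Let $P$
be a lower set and $\mathbf 1=(1,\dots,1)$. Since $P+[-r,r]^d=P+r\mathbf 1$,
writing $\bot$ on $P+tr\mathbf 1$ in each $z_t$ gives another history. We can
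choose $P$ of any degree above that of $z_0$, and the last term then has that
degree.
\end{proof}

We therefore need a substitute. An \emph{eraser} is a CA with a state $\bot$ such
that
\begin{itemize}
\item every cell within distance $1$ of a $\bot$ becomes $\bot$;
\item some uniform configuration without $\bot$ is fixed;
\item every configuration of the limit set is tame.
\end{itemize}
Cells in state $\bot$ are \emph{dead}, and the others are \emph{alive}. In
dimension one, the two-state CA in which $\bot$ spreads at speed $1$ is an eraser,
since in its limit set the alive cells form an interval. In the plane, the
following constraints shape the construction.
\begin{itemize}
\item An irregular front must not survive, so its steps have to merge into longer
steps.
\item A periodic front stays periodic and keeps its slope, so some staircases do
survive. On them, the clocks that compare the steps must be rigidly linked, or
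their phases would encode arbitrary sequences.
\item A defect must not send out a wave of mergers, whose wake we could not
control.
\item Fronts travel in four directions and collide, possibly infinitely often.
Collisions must leave only tame traces.
\item Two opposite fronts can enclose infinitely many small pockets of alive
cells. A point of $S$ must therefore be readable from its code through an
arithmetic progression.
\end{itemize}

\section{The construction}\label{constr}

\subsection{Blocks and tokens}\label{blocks}

The next two automata act on a bi-infinite path. A cell consists of a vertex and
the edge to its right. Some vertices are \emph{walls}. They cut the path into
\emph{blocks}, possibly infinite, whose length is counted in edges.

There are finitely many kinds of \emph{tokens}. For each kind, every edge bears
an arrow, and within a block these arrows must read
$\to\cdots\to\leftarrow\cdots\leftarrow$, either part being possibly empty. The
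token sits on the vertex to which they point. A wall may thus hold tokens of both
its blocks, and in an infinite block a token may be absent. Each token has a
finite memory, kept in a slot of its vertex, and unused slots must be empty.
Configurations that obey these conditions are \emph{legal}. A legal configuration
is ultimately constant on any half-line with finitely many walls.

Each step begins with a \emph{repair}: every vertex at which two arrows of one
kind diverge is made a wall, and then slots are emptied or initialized as needed.
The repair is local, makes every configuration legal, and fixes the legal ones.
The rest of the step will preserve legality, so the repair never acts in a
history.

One token, the \emph{head}, goes back and forth in its block at speed $1$. A trip
from the left wall and back is a \emph{round}; it lasts $2n$ steps in a block of
length $n$. The head senses the other tokens and can carry them. Moving a token
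across an edge reverses one arrow, so all this is done by a local rule.

Tokens serve as counters with values in $[0,n]$. In one round the head can
compare them and then increment, decrement or reset any of them. With nested
loops it can therefore count an exact number of rounds, given by a polynomial with
natural coefficients in $n$ and in positions marked in the block. A loop exits
when its counter reaches or exceeds its bound, so it terminates from any initial
state. The head can also simulate, in polynomially many rounds, any halting
machine that works in space $O(\log n)$ on the binary expansion of
$n$~\cite{Har}.

\subsection{A self-splitting chain of blocks}

Replace $S$ by its image under $0\mapsto01$, $1\mapsto10$; this changes no
degree. Let $M$ halt on exactly the oracles outside $S$, reading at most one new
oracle bit per step. An integer with binary expansion $1u$ is \emph{admissible}
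if $M$ does not halt within $|u|$ steps on the oracles starting with $u$. For
$s\in\{0,1\}^\NN$, let $n_k=n_k(s)$ have expansion $1s_0\cdots s_{k-1}$. If
$s\in S$ then all the $n_k$ are admissible, and otherwise only finitely many are.
Fix $K\geq4$ and $g\geq2$ such that a head can decide in $(K-2)n^g$ rounds whether
the length $n$ of its block is admissible.

In the automaton $\ca B_0$, each head is \emph{fertile} or \emph{sterile}. When a
block is born, its head goes to the left wall and starts counting rounds.
\begin{itemize}
\item During the first $2n$ rounds it places a token, the \emph{mark}, at distance
$\lfloor n/2\rfloor$ from the left wall. It then tests whether $n$ is admissible.
\item After $Kn^g$ rounds, if the head is fertile and $n\geq2$ is admissible, the
block \emph{splits}. The head collects the other tokens in one round, takes them
to the mark and puts a wall there. Two blocks are \emph{born}, with all their
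tokens on the new wall. The left one is fertile and the right one is sterile.
\item Otherwise the head \emph{stops} for good after $4Kn^g$ rounds.
\end{itemize}
A head that would split its block at an existing wall stops instead. From any
state, a finite block thus splits or has its head stop within bounded time. An
infinite block that was born never splits, since its head completes no round. A
block that is born and splits lives for a time $\theta(n)$, where $\theta$ is
computable and $2Kn^{g+1}\leq\theta(n)\leq3Kn^{g+1}$. Consequently, for $k\geq1$,
\begin{equation}\label{age}
  2Kn_k^{g+1}\leq\theta(n_1)+\dots+\theta(n_k)\leq4Kn_k^{g+1}.
\end{equation}

\begin{lemma}\label{chain}
Let $(z_t)$ be a history of $\ca B_0$ in which each cell is free of stopped heads
at early times. If $z_0$ has infinitely many walls, there are $w\in\ZZ$ and
$s\in S$ with the following properties. Only finitely many walls lie to the left
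of $w$. For all large $k$, the block $[w,w+n_{k+1}]$ was born and has split into
$[w,w+n_k]$ and $R_k=[w+n_k,w+n_{k+1}]$.
\end{lemma}

\begin{proof}
Walls never move or vanish, so each block either was born from a parent or has
always existed. A block of the second kind is infinite, since otherwise its head
would be stopped at early times. There are at most two such blocks, and each has
finitely many descendants.

Some block of $z_0$ therefore has infinitely many ancestors. They were all born
and have all split, so they are finite, fertile and of admissible length. Being
fertile, each is the left half of its parent. Hence they share a left wall $w$,
and their lengths are the $n_k(s)$, for $k$ large, of some $s\in S$. A block to
the left of $w$ has finitely many ancestors, as otherwise one of them would
contain the permanent wall $w$ in its interior. So there are finitely many such
blocks.
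\end{proof}

Let $b\geq1$ be a radius of $\ca B_0$. The automaton $\ca B$ has one more state
$\#$. A cell becomes $\#$ if it sees a $\#$ or a stopped head within distance
$b$, and follows $\ca B_0$ otherwise.

\begin{proposition}\label{code}
\begin{enumerate}
\item[(i)] There is a computable injection $s\mapsto x^s$ of $S$ into
$\Omega(\ca B)$ with $x^s\equiv_{tt}s$.
\item[(ii)] If $x\in\Omega(\ca B)$ and $J\subseteq\ZZ$ is tame, then $x|_J$ is
computable or truth-table equivalent to a point of $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put a block without tokens on $(-\infty,0]$. For every $k\geq0$, let
$[0,n_k]$ and $R_k=[n_k,n_{k+1}]$ be born at time
$-\theta(n_1)-\dots-\theta(n_k)$. The length of $R_k$ is $n_k$ or $n_k+1$, so its
head runs for at least $8Kn_k^{g+1}$ steps. By~\eqref{age}, no head has stopped
at time $0$. We have thus described a history of $\ca B$. Its last term $x^s$ has
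its walls at $0$ and at the $n_k$, and is computed from $s$ by simulating each
block from its birth.

(ii) Let $(x_t)$ be a history of $\ca B$ with $x_0=x$ not uniformly $\#$. Replace
the symbols $\#$ of $x_T$ by other states, run $\ca B_0$, and let $T\to-\infty$.
Compactness gives a history $(z_t)$ of $\ca B_0$ that agrees with $(x_t)$
wherever the latter is not $\#$. If $x(j)\neq\#$, the cone
$\{(i,t):t<0,\ |i-j|\leq b|t|\}$ contains neither $\#$ nor a stopped head. So
Lemma~\ref{chain} applies to $(z_t)$.

If $z_0$ has finitely many walls, it is computable. Otherwise the age of $R_k$ at
time $0$ is the sum in~\eqref{age} plus a constant. Hence $z_0\leq_{tt}s$, and
for large $k$ the mark of $R_k$ is in place and its head is still running. In
both cases only finitely many sites $(i,t)$ hold a stopped head.

Let $I$ be the smallest interval outside which $x$ equals $\#$. At early times,
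the cone of any $j\in I$ is covered by the cones of two cells that are not $\#$
in $x$. So $x(j)=\#$ only if the cone of $j$ contains a stopped head. Thus $x$
agrees with $z_0$ on all but finitely many cells of $I$.

It follows that $x|_J$ is computable, unless $z_0$ has infinitely many walls and
$I\cap J$ is unbounded above. In that case $x|_J\leq_{tt}s$, and $I\cap J$
contains an infinite increasing arithmetic progression, of difference $q$ say.
The expansion of $n_k$ has no three equal consecutive digits. So for large $k$,
along the part of the progression in $w+[2^k,2^{k+1}]$, the arrows of the mark
switch from $\leftarrow$ to $\to$ exactly once, within distance $q$ of $w+n_k$.
For the same reason, an error of at most $q$ alters only a bounded number of final
digits of $n_k$. Hence $s\leq_{tt}x|_J$.
\end{proof}

\subsection{Smoothing a staircase}\label{smooth}

We now define an automaton $\ca H$ that acts on staircases decorated with blocks
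and tokens. ``Left'' and ``right'' refer to the order along the path. Walls are
\emph{closed} or \emph{open}, and the tokens include a \emph{key} and a
\emph{probe}. Legality includes two more conditions, and the repair puts a closed
wall at every offending vertex.
\begin{itemize}
\item An open wall holds the keys of both its blocks.
\item A valley that is not a wall holds the head, moving left, and the letter
$\hh$ of this valley is followed by $\vv$ or by a wall.
\end{itemize}
A block thus has at most one open wall and at most one inner valley. So a legal
tail with finitely many closed walls is ultimately constant.

After the repair, a step has three stages, each of which preserves legality.
\begin{enumerate}
\item \emph{Moving.} Heads and probes follow the program below. A head on an
inner valley turns it into a peak as it steps left. A head cannot move a key that
lies on an open wall.
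\item \emph{Opening.} A closed wall that holds two keys becomes open.
\item \emph{Biting.} If a head is on its right wall and that wall is open, the
wall moves one edge to the right. It takes along both keys, and the other tokens
of the right block that it held. The head stays, heading left, and will start a
new cycle on reaching its left wall. If the right block had length $1$, it
disappears with its tokens, and the wall at its far end stays closed.
\end{enumerate}
So once a wall between finite blocks opens, the left block swallows the right
one, and sorts the letters into the form $\hh^*\vv^*$. On legal staircases,
closed walls are never created and never change their position in the plane.

The program runs in \emph{cycles}. Consider a block $\hh^a\vv^{n-a}$. It stores a
\emph{register} $\rho\in[0,3n+2]$ in the position and memory of a token. The key
rests on the right wall and the probe on the left wall. A cycle starts with the
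head on the left wall, at a time $\sigma$.
\begin{itemize}
\item The head picks up the key at time $\sigma+n$ and drops it on the left wall
at $\sigma+2n$. It picks it up at $\sigma+42n$ and returns it at $\sigma+43n$. We
call $(\sigma+n,\sigma+43n)$ the \emph{absence} and $[\sigma+2n,\sigma+42n]$ the
\emph{visit}.
\item If the key of the left neighbor is on the left wall at time $\sigma$, the
probe is armed. An armed probe starts when the head of the left neighbor next
returns its key to that wall, in stage~1. After $k$ steps it is at position
$\lfloor k/3\rfloor$. It halts if it reaches the right wall.
\item If the probe has not started by time $\sigma+44n$, it is disarmed and
$\rho$ is kept. Otherwise the head halts it at their first meeting from that time
on, and $\rho$ becomes the number of steps the probe has run.
\item By time $\sigma+100n$, the head has reset all other tokens except the
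register to fixed resting places and states. It then counts rounds, so that the
whole cycle lasts
\[
  T=100n\,(100n^3+6na+\rho+1)
\]
steps, where $\rho$ is the new value.
\end{itemize}
From any state, a finite block whose walls stay closed follows this description
after a bounded time. Since $\rho<6n$, the numbers $n$ and $T$ determine $a$ and
$\rho$, and
\begin{equation}\label{period}
  10^4n^4<T\leq10^4n^4+1200n^3\leq1.12\cdot10^4n^4.
\end{equation}

The purpose of this program is as follows. Two keys can avoid each other only if
their blocks have equal periods. The period records both the shape of a block and
its delay behind its neighbor.

\begin{lemma}\label{two}
Let $L$ and $R$ be consecutive finite blocks whose three walls are closed at all
times $t\leq t_1$. Then they carry the same word $\hh^a\vv^{n-a}$. There is
$\lambda$ with $|\lambda|<n$ such that every cycle of $R$ whose visit ends by time
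$t_1$ starts $\lambda$ steps after a cycle of $L$. In all these pairs of cycles,
except possibly the last, both blocks use one and the same register value $\rho$,
and $\lambda=\rho-\lfloor\rho/3\rfloor-n$.
\end{lemma}

\begin{proof}
Let $n$ and $n'$ be the lengths of $L$ and $R$. The middle wall does not open, so
each visit of $R$ ending by time $t_1$ lies in an absence of $L$. In particular
$n'<1.05n$.

Some two consecutive visits lie in different absences, so some cycle of $R$ lasts
more than $10^4n^4-42n$. By~\eqref{period} all its cycles last more than $42n$,
and no two visits share an absence. They also last at most
$1.12\cdot10^4(1.05n)^4<2\cdot10^4n^4-42n$, so no absence is skipped. The cycles
are therefore paired off in order. In every pair but the last, the durations
satisfy $|T-T'|<42n$.

If $n\neq n'$ and $N=\max(n,n')$, then~\eqref{period} gives
$|T-T'|\geq10^4N^3-1200N^3>42n$. So $n=n'$. Now $100n$ divides $T-T'$, whence
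$T=T'$. The words and the registers thus agree, and the delay $\lambda$ is
constant. The inclusion of the visit in the absence says exactly that
$|\lambda|<n$.

Let paired cycles start at $\sigma$ and $\sigma+\lambda$. The probe of $R$ is
armed, and it starts at $\sigma+43n$. At time $\sigma+\lambda+44n$ it has run
$n+\lambda<2n$ steps. The head meets it at the least position $j$ with
$j=\lfloor(n+\lambda+j)/3\rfloor$, and $j<n$. So $\rho=n+\lambda+j$ is the same in
every cycle, and $j=\lfloor\rho/3\rfloor$.
\end{proof}

Every staircase has a legal \emph{standard} decoration: closed walls at the
valleys only, arrows $\to$ on $\hh$ and $\leftarrow$ on $\vv$, and hence all
tokens on peaks, with initialized memories. The standard data of an edge depend
only on its letter and the preceding one. We recode the decorations so that an
edge with standard data bears a special symbol, \emph{blank}. Away from tokens
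nothing happens. So we can fix $r\geq2$, larger than the range of the repair, with
the following properties, where $N(c)=c+[-r,r]^2$.
\begin{itemize}
\item[(H1)] $\ca H$ changes the lower set only by adding cells at valleys.
\item[(H2)] Let $c$ be outside the lower set. The decorated edges inside $N(c)$
determine whether $c$ is added and, if it is not, the new edges $(p,c)$ and their
decorations.
\item[(H3)] If the edges inside $N(c)$ are blank and form no peak, then $c$ is not
added and the new edges $(p,c)$ are blank.
\end{itemize}
We let $\ca H$ fix the empty staircase, which bounds the empty lower set.

Let $U=\{c\in\ZZ^2:c_1\geq\ell_1,\ c_2\geq\ell_2\}$, where
$\ell_1,\ell_2\in\ZZ\cup\{-\infty\}$. Two decorated staircases \emph{agree in $U$}
if they have the same decorated edges $(p,c)$ with $p\in U$. A point is
\emph{deep} if its distance to the complement of $U$ exceeds $10r$.

\begin{proposition}\label{tail}
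Let $(\Gamma_t)_{t\leq t_0}$ be decorated staircases such that $\Gamma_{t+1}$ and
$\ca H(\Gamma_t)$ agree in $U$ for all $t<t_0$. Then every tail of $\Gamma_{t_0}$
made of deep points is ultimately periodic, decorations included.
\end{proposition}

\begin{proof}
Each $\Gamma_t$ is legal near deep points. We may assume that the tail has
infinitely many closed walls, and that its endpoint $w_0$ is one of them. Each of
these is a closed wall of every $\Gamma_t$. The part of $\Gamma_t$ between two of
them lies in the rectangle they span, so it is deep. The corresponding tail of
$\Gamma_t$ is therefore legal and evolves by $\ca H$ at all times. We identify
its vertices with their distances to $w_0$ along the path.

The vertices that are closed walls at some time, hence at all earlier times, cut
the tail into finite intervals, which we call \emph{atoms}. Any block with two
closed walls is a union of atoms. An atom is \emph{intact} as long as both its
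ends are closed walls. An intact atom is a single block. Indeed, a wall inside it
was never closed, so it would have been moving right once per round forever. Each
atom is intact at early times. By Lemma~\ref{two}, all atoms then have the same
word, of length $n$, the same register $\rho$, the same period $T$, and the same
delay $\lambda$ behind the preceding atom.

We claim that an atom $R$ preceded by an atom $L$ keeps the value $\rho$ while it
is intact. Suppose that $R$ writes its register in a cycle starting at $\sigma$.
Its probe was then armed at time $\sigma$ and started at some time
$t\leq\sigma+44n$. Let $L'$ be the block that returned its key at time $t$. Its
walls are closed, so it is a union of atoms. Its key was on the left wall of $R$
at some time in $[\sigma,t)$: either at time $\sigma$, or when $L'$ finished
swallowing the previous neighbor of $R$. So $L'$ completed a whole absence, of
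duration $42|L'|$, within $[\sigma,t]$. This forces $|L'|<2n$, that is $L'=L$,
and also $t\geq\sigma+42n$. Lemma~\ref{two} with $t_1=t$ shows that the delay in
this cycle is still $\lambda$. The value written is therefore $\rho$.

Consider two consecutive atoms, each preceded by an atom. While both are intact
they keep the period $T$ and the delay $\lambda$, so their keys do not meet. Now
take two closed walls of the tail at time $t_0$, other than $w_0$. The finitely
many atoms between them are intact at early times. The first wall to open there
would separate two atoms that were intact until then, which is impossible.

So all but finitely many atoms are intact at time $t_0$. Except possibly for the
first of these, they run identical cycles, each $\lambda$ steps behind the
preceding one. The tail ultimately has period $nT$.
\end{proof}

\subsection{An eraser in the plane}\label{eraser}

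In the automaton $\ca E$, the dead region grows as a square, and a copy of $\ca H$
rides on its fronts in each of the four directions $\alpha\in\{\pm1\}^2$. An
alive cell holds two decorations for each direction. We describe the direction
$(1,1)$; the others are obtained by reflecting the axes.

The two decorations belong to the west and south sides of the cell. An \emph{edge}
of a configuration is a pair $(p,c)$ with $p$ dead, $c$ alive and
$c-p\in\{e_1,e_2\}$. An alive cell $c$ is \emph{clean} if the dead cells of
$N(c)$ form a lower subset of $N(c)$. The edges inside $N(c)$ then form a
connected, possibly empty, piece $\pi(c)$ of a decorated staircase, to which we
apply the rule~(H2). If the rule adds $c$, we call $c$ a \emph{fill} of direction
$(1,1)$. Otherwise $c$ \emph{proposes} the decorations given by the rule. In all
remaining cases, in particular when $c$ is not clean, it proposes blanks.

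Let $D_t$ be the set of dead cells at time $t$, and $\Phi_t$ the set of fills of
all four directions. We put
\[
  D_{t+1}=(D_t\cup\Phi_t)+[-r,r]^2.
\]
A cell $c+r\alpha$ that is alive at time $t+1$ receives, in direction $\alpha$,
the decorations proposed by $c$, except that sides which are not edges are blank.
This defines $\ca E$.

\begin{theorem}\label{erase}
The automaton $\ca E$ is an eraser.
\end{theorem}

The dead state spreads, and the alive blank configuration is fixed. It remains to
prove tameness. For the rest of this subsection, fix a history whose last term
has an alive cell.

We work in the \emph{frame} of the direction $(1,1)$, in which the configuration
at time $t$ is translated by $-tr(1,1)$. Everything we prove holds for the other
directions in their own reflected frames. In the frame,
\begin{equation}\label{frame}
  c\text{ is alive at time }t+1
  \iff (c+[0,2r]^2)\cap(D_t\cup\Phi_t)=\emptyset,
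\end{equation}
and $c$ receives the decorations it proposed. In particular $D_t$ increases with
$t$. Let $P_t$ be the largest lower set contained in $D_t$, and let
$P_{-\infty}=\bigcap_tD_t$, which is a lower set by~\eqref{frame}. An edge $(p,c)$
at time $t$ is \emph{grounded} if $p\in P_t$. It is \emph{active} if it is not
blank, or if both $p+e_1$ and $p+e_2$ are alive.

\begin{lemma}\label{rows}
No dead cell lies between two alive cells of its row, or of its column.
\end{lemma}

\begin{proof}
Suppose that at time $t+1$ two alive cells $a,a'$ of a row enclose a run of
$k\geq1$ dead cells. By~\eqref{frame}, some cell of $D_t\cup\Phi_t$ lies between
the alive squares $a+[0,2r]^2$ and $a'+[0,2r]^2$. A fill has a dead horizontal
neighbor, so some cell of $D_t$ lies there too. At time $t$ there is thus an
enclosed dead run of length at most $k-2r$. This descent cannot go on forever.
Columns are treated alike.
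\end{proof}

\begin{lemma}\label{ground}
Active edges are grounded. If $c$ is a fill of direction $(1,1)$, or proposes a
non-blank decoration in that direction, then all the edges of $\pi(c)$ are
grounded.
\end{lemma}

\begin{proof}
We first observe that, for an alive cell $a$, the inequality $p\geq a$ holds for
the dead cells $p$ of all the edges of a piece $\pi(c)$, or of none. Otherwise two
consecutive edges have dead cells $p\geq a$ and $p'\not\geq a$, with, say,
$p'_1<a_1=p_1$. The edge of $p$ is then horizontal. So $p$ lies between the alive
cells $a$ and $p+e_2$, contrary to Lemma~\ref{rows}.

Let $(p,c)$ be active at time $t+1$, and suppose that some $a\leq p$ is alive at
that time. We find an active edge at time $t$ whose dead cell is $\geq a$ and
within distance $r+1$ of $p$.

If $(p,c)$ is not blank, then at time $t$ the piece $\pi(c)$ has an active edge,
by~(H3). By~(H1), either $p$ is the dead cell of an edge of $\pi(c)$, or $p$ sits
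in a valley of $\pi(c)$. In the second case $p-e_1\geq a$ or $p-e_2\geq a$. The
observation applies in both cases.

If $p+e_1$ and $p+e_2$ are alive at time $t+1$, then~\eqref{frame} gives
$p\in D_t\cup\Phi_t$. If $p\in D_t$, its edges are active at time $t$. Otherwise
$p$ is a fill whose east and north neighbors are alive, so its direction is
$(1,1)$. We then apply~(H3) and the observation to $\pi(p)$.

After $k$ such steps we have, at time $t+1-k$, a dead cell $\geq a$ within
distance $(r+1)k$ of $p$. But $a+[0,2rk]^2$ is alive at that time, and $2r>r+1$.
For large $k$ this is a contradiction, which proves the first assertion. The
second follows from~(H3) and the observation.
\end{proof}

In particular, a fill of direction $(1,1)$ at time $t$ has its west and south
neighbors in $P_t$, and so belongs to $P_{t+1}$.

\begin{lemma}\label{cover}
Let $u$ be dead at time $t$. There is a direction $\alpha$ in whose frame either
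$u\in P_{-\infty}$, or $u\leq c$ for a fill $c$ of direction $\alpha$ made before
time $t$. In particular, $u$ is the apex of a dead quadrant.
\end{lemma}

\begin{proof}
We use fixed coordinates, and put $C=[-r,r]^2$. If $u\in c+kC$ for some $k\geq1$
and $c\in\Phi_{t-k}$, the second alternative holds. Otherwise
$u\in D_{t-k}+kC$ for all $k$. Given $k$, choose $v\in D_{t-2k}$ with
$u\in v+2kC$. The square $v+kC$ is dead at time $t-k$. It meets the congruent
square $u+kC$, so it contains one of its corners $u-kr\alpha$. Some $\alpha$
occurs for infinitely many $k$, and in its frame $u\in P_{-\infty}$.
\end{proof}

We now locate the interference between directions. For $i=1,2$, let
$m^i_t\in\ZZ\cup\{-\infty\}$ be the infimum of the $i$th coordinates of the alive
cells at time $t$. It is nondecreasing in $t$. A cell $c$ is \emph{safe} at time
$t$ if, for each $i$, either $m^i_t=m^i_{t+1}$ or $c_i>m^i_{t+1}+r$.

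\begin{lemma}\label{safe}
Let $(p,c)$ be a grounded edge at time $t+1$, with $c$ safe at time $t$. Then
$D_t\cap N(c)\subseteq P_t$. Moreover, either $p\in P_t$ or $p$ is a fill of
direction $(1,1)$ at time $t$.
\end{lemma}

\begin{proof}
Suppose that $u\in D_t\cap N(c)$ is not in $P_t$. By Lemma~\ref{cover} it is the
apex of a dead quadrant, which does not open to the southwest. This quadrant
avoids $c+[0,2r]^2$, so it does not open to the northeast. Up to exchanging the
coordinates, it opens to the northwest, and then $u_1<c_1$. At time $t+1$ the
northwest quadrant of $u-2re_2$ is dead, and so is the southwest quadrant of $p$.
Together they cover the half-plane $\{q:q_1\leq u_1\}$, so $m^1_{t+1}>u_1$. As
$u\notin P_t$, we also have $m^1_t\leq u_1$. Since $c_1\leq u_1+r$, the cell $c$
is not safe. This proves the first assertion.

Now suppose that $p\notin P_t$, so that $p$ is alive at time $t$. Say $p=c-e_1$.
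By~\eqref{frame}, some cell $u=p+ke_2$ with $0\leq k\leq2r$ is in
$D_t\cup\Phi_t$. By Lemma~\ref{cover} or Lemma~\ref{ground}, $u$ is the apex of a
quadrant whose other cells are all in $D_t$; for a fill we take the quadrant
opposite to its direction. The cell $u+e_1$ is alive, so this quadrant opens to
the west. If it opens to the northwest, the argument above gives
$m^1_t\leq p_1<m^1_{t+1}$, and $c$ is not safe. So it opens to the southwest and
contains $p$. Hence $p=u$ is a fill of direction $(1,1)$.
\end{proof}

Call a horizontal or vertical half-line \emph{busy} at time $t$ if it contains
infinitely many non-blank edges.

\begin{lemma}\label{busy}
At most two lines contain a half-line that is busy at some time.
\end{lemma}

\begin{proof}
Let a half-line be busy at time $t+1$. For each of its non-blank edges $(p,c)$,
the piece $\pi(c)$ at time $t$ is a nonempty part of $\partial P_t$, by
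Lemma~\ref{ground}. A staircase is monotone, so a tail of $\partial P_t$ is
straight and parallel to the half-line, and contains all but finitely many of
these pieces. By~(H1) and~(H3), these straight pieces lie on the same line as the
half-line and contain non-blank edges. So the half-line is busy at time $t$.

By induction, it is busy at all earlier times, and it ultimately coincides with a
tail of $\partial P_t$ at each of them. A staircase has only two ends.
\end{proof}

We now choose a time $t_0\leq0$, the same for the four directions, and bounds
$\ell_1,\ell_2$ for each direction.
\begin{itemize}
\item If $m^i_t$ is constant at early times, we take $t_0$ in that range and put
$\ell_i=-\infty$.
\item Otherwise $m^i_t$ is finite and tends to $-\infty$ with $t$. We put
$\ell_i=m^i_{t_0}+r+1$. We take $t_0$ so early that any line of Lemma~\ref{busy}
with constant $i$th coordinate has that coordinate greater than $\ell_i+11r$.
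\end{itemize}
Let $U$ be the set defined by $\ell_1,\ell_2$ as in Section~\ref{smooth}. Its
cells are safe at all times $t<t_0$.

Part of a front may have been swallowed by the opposite one. The next lemma
continues it inside the dead region.

\begin{lemma}\label{virtual}
There are lower sets $V_t$, for $t\leq t_0$, with decorated boundaries
$\Gamma_t$, such that:
\begin{enumerate}
\item[(a)] $P_{-\infty}\cup(P_t\setminus U)\subseteq V_t\subseteq P_t$;
\item[(b)] every grounded edge at time $t$ is an edge of $\Gamma_t$, with the
same decoration;
\item[(c)] $\Gamma_{t+1}$ and $\ca H(\Gamma_t)$ agree in $U$;
\item[(d)] $V_{t+1}$ contains $V_t$ and the fills of direction $(1,1)$ at time
$t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness it suffices to treat $T\leq t\leq t_0$, for any given $T$. Start
with $V_T=P_T$, decorated so that (b) holds. Suppose $\Gamma_t$ is defined, and
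let $V'$ be the lower set bounded by $\ca H(\Gamma_t)$.

Let $c$ be a clean cell at time $t$ such that all edges of $\pi(c)$ are grounded.
Each maximal element of $D_t\cap N(c)$ belongs to an edge of $\pi(c)$, hence to
$V_t$ by~(b). So $V_t\cap N(c)=D_t\cap N(c)$, with the same decorations, and $c$
does exactly what $\ca H$ does at $c$ on $\Gamma_t$. This remark applies to the
fills of direction $(1,1)$, by Lemma~\ref{ground}, so these lie in $V'$. By
Lemma~\ref{safe}, it also applies to every $c\in U$ that is the alive cell of a
grounded edge at time $t+1$.

We deduce that $V'\cap U\subseteq P_{t+1}$. Indeed, a cell $c\in U$ added by
$\ca H$ has its west and south neighbors in $P_t$. If it were alive at time
$t+1$, the remark would make it a fill at time $t$, which is absurd. Since the
complement of $U$ is a lower set,
\[
  V_{t+1}=(V'\cap U)\cup(P_{t+1}\setminus U)
\]
is a lower set, and it satisfies (a) and~(d). Decorate its edges $(p,c)$ with
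$p\in U$ as in $\ca H(\Gamma_t)$, which gives~(c). Give its other edges their
actual decoration if $c$ is alive, and a blank otherwise.

Finally, let $(p,c)$ be grounded at time $t+1$. If $p\notin U$, then (b) holds by
construction. If $p\in U$, then $c\in U$. By Lemma~\ref{safe} and the remark,
$p\in V'$, and $c$ proposed the decoration of this edge in $\ca H(\Gamma_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{erase}]
Consider a tail of $\Gamma_{t_0}$. Along it, each coordinate tends to $+\infty$,
tends to $-\infty$, or is ultimately constant. If $\ell_i$ is finite, then by~(a)
the set $V_{t_0}$ contains the half-plane $\{q:q_i<m^i_{t_0}\}$, so the $i$th
coordinate does not tend to $-\infty$. A tail with infinitely many corners is
therefore ultimately deep. By the choice of $t_0$, so is a tail that ultimately
follows a busy half-line. In both cases the tail is ultimately periodic,
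decorations included, by Proposition~\ref{tail}. Any other tail is ultimately
straight and contains finitely many non-blank edges of the configuration.

In all cases $V_{t_0}$ is tame. By Lemma~\ref{cover}, (a) and~(d), the dead set
at time $t_0$ is the union of the four sets $V_{t_0}$, taken back to fixed
coordinates. So it is tame. By Lemma~\ref{ground} and~(b), an edge $(p,c)$ is
blank if $p\notin V_{t_0}$, and is decorated as in $\Gamma_{t_0}$ otherwise. By
the previous paragraph the decorations are tame too. The configuration at time
$t_0$ is thus tame, and so is its image at time $0$.
\end{proof}

\subsection{Assembling the automaton}

The last two steps work in every dimension.

\begin{lemma}\label{lift}
Suppose that there is an eraser of dimension $d$. Then there is a CA $\ca A$ of
dimension $d$, over some alphabet, that satisfies the conclusions of
Theorem~\ref{main}. It has a state $\bot$ that spreads to all cells within
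distance $1$.
\end{lemma}

\begin{proof}
Replace the eraser by its $b$th power. The limit set is unchanged, and $\bot$ now
spreads to distance $b$. Give each alive cell a second layer, holding a state of
$\ca B$. A \emph{mismatch} is a pair of adjacent alive cells with the same first
coordinate and different second layers. Under $\ca A$, a cell dies if the eraser
kills it or if there is a mismatch within distance $b$. Otherwise it applies the
eraser on the first layer, and $\ca B$ in the direction $e_1$ on the second.

Two adjacent surviving cells with the same first coordinate apply $\ca B$ to the
same word. So a history of $\ca A$ has no mismatch, and its first layer is a
history of the eraser. At time $0$ this layer is tame. So is the projection $J$
of the set of alive cells on the first axis.

Let $F$ be a finite set of cells alive at time $0$. At time $-k$ the cubes
$c+[-bk,bk]^d$, for $c\in F$, are alive, and in each of them the second layer
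depends only on the first coordinate. For large $k$ they all meet the first axis.
Reading the second layer along that axis shows that some configuration in the
image of $\ca B^k$ has the second layer of $c$ at position $c_1$, for all
$c\in F$. By compactness, one $x\in\Omega(\ca B)$ does so for all alive cells.
The last term of the history is thus truth-table equivalent to $x|_J$, and
Proposition~\ref{code}(ii) applies.

Conversely, for $s\in S$, put the alive uniform fixed point of the eraser on the
first layer and $c\mapsto x^s(c_1)$ on the second. This configuration lies in
$\Omega(\ca A)$, and Proposition~\ref{code}(i) applies. Finally, the dead
configuration has degree $\mathbf 0$.
\end{proof}

\begin{lemma}\label{binary}
Let $\ca A$ be a CA of dimension $d$ with a state $\bot$ that spreads to all
cells within distance $1$, and let $Q\supseteq\{0,1\}$. There are an injective
substitution $\kappa$ of binary cubes for states, and a CA $\ca A'$ on
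$Q^{\ZZ^d}$, such that $\Omega(\ca A')$ consists of the translates of the
configurations of $\kappa(\Omega(\ca A))$.
\end{lemma}

\begin{proof}
Let $\kappa(\bot)$ be a large cube of zeros. For $q\neq\bot$, the \emph{codeword}
$\kappa(q)$ is the same cube with a domino $11$ at a fixed place and one isolated
$1$ whose place encodes $q$. No $1$ touches the border. Because of the dominoes,
a codeword that occurs inside an array of codewords is one of its tiles.

Call an occurrence of a codeword \emph{valid} if it is the center of an array of
$3^d$ codewords. Distinct valid occurrences are disjoint. At each valid
occurrence, $\ca A'$ reads the surrounding aligned cubes as states, taking
non-codewords for $\bot$. It applies the rule of $\ca A$ and writes the code of
the result. Everywhere else it writes $0$. Then $\ca A'\kappa=\kappa\ca A$, which
gives one inclusion.

In a history of $\ca A'$, every nonzero cell, and every domino, lies in a codeword
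that has just been written. An occurrence of a codeword at time $t$ therefore
comes from a valid one at time $t-1$. By induction, it is at time $t-k$ the center
of an array of $(2k+1)^d$ codewords. Taking $k$ large shows that all occurrences,
at all times, lie on one grid. Up to translation, the history is thus the image
under $\kappa$ of a history of $\ca A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Erasers exist in dimension one by Section~\ref{req}, and in dimension two by
Theorem~\ref{erase}. Apply Lemma~\ref{lift} and then Lemma~\ref{binary}. The
substitution $\kappa$ and the translations are computable injections that preserve
truth-table degrees.
\end{proof}

\section{Countable limit sets and their Cantor-Bendixson rank}\label{CB}

The \emph{Cantor-Bendixson rank} of a countable compact space is the number of
times, counted transfinitely, that one must remove its isolated points in order to
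empty it. It does not increase on passing to a closed subspace. The ranks of
countable effectively closed sets are computable ordinals, and they are unbounded
among the computable ordinals; see~\cite{CCSSW}.

\begin{corollary}
There is a two-dimensional binary CA whose limit set is countably infinite and
consists of tame configurations. For every computable ordinal $\beta$, there is a
two-dimensional binary CA whose limit set is countable and has Cantor-Bendixson
rank at least $\beta$.
\end{corollary}

\begin{proof}
The limit set of $\ca E$ contains every configuration made of a dead half-plane
$\{c:c_1\leq k\}$ and of blank alive cells, so it is infinite.
Theorem~\ref{erase} and Lemma~\ref{binary} give the first assertion. For the
second, apply Theorem~\ref{main} to a countable $S$ of rank at least $\beta$. The
limit set meets countably many degrees, so it is countable, and it contains a
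homeomorphic copy of $S$.
\end{proof}

We do not know whether Theorem~\ref{main} holds for $d\geq3$. By
Lemmas~\ref{lift} and~\ref{binary}, one eraser of dimension $d$ would suffice.
Our construction of $\ca E$ uses the fact that fronts in the plane are paths, and
it does not extend as it stands to fronts of higher dimension.

\end{document}
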